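\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\HH}{\mathbb H^3}
\newcommand{\G}{\Gamma}
\newcommand{\CC}{\mathcal C}
\newcommand{\diam}{\operatorname{diam}_{E}}

\begin{document}

\title[Uniform convergence of Cannon-Thurston maps]{Uniform convergence of Cannon-Thurston maps\\ without model manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mj and Series that Cannon-Thurston maps converge uniformly along strongly convergent sequences of purely loxodromic Kleinian groups with incompressible ends. The proof needs no model manifold, and it constructs the Cannon-Thurston map of the limit. We also shorten their proof that pointwise convergence can fail for algebraic limits.

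\medskip
\noindent {\bf MSC classification: 30F40; 57M50}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Cannon-Thurston map, or $CT$-map, for an isomorphism $\rho\colon\G\to G$ of Kleinian groups is a continuous $\rho$-equivariant map of limit sets $\Lambda_\G\to\Lambda_G$. Thurston \cite[Problem 14]{Th} asked whether such maps exist and whether they vary continuously with $\rho$. Existence, for $\G$ convex cocompact, is due to Cannon and Thurston \cite{CT} for fibre groups, to Minsky \cite{Min94} for surface groups of bounded geometry, and to Mj \cite{Mj14,Mj17} in general. Continuity was studied by Mj and Series \cite{MS1,MS2}. Our purpose is to give a simpler proof of their main theorem on geometrically infinite limits.

\begin{introthm}[{\cite[Theorem A]{MS2}}]\label{A}
Let $\G$ be a geometrically finite Kleinian group which has no parabolics and is not a free product. Let $\rho_n\colon\G\to G_n$ be isomorphisms onto geometrically finite groups without parabolics. Suppose that they converge strongly to $\rho_\infty\colon\G\to G_\infty$, where $G_\infty$ is geometrically infinite and has no parabolics. Then $\rho_\infty$ has a $CT$-map, and the $CT$-maps of the $\rho_n$ converge to it uniformly.
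\end{introthm}

In \cite{MS2} the limit set of $G_\infty$ is also assumed to be the whole sphere; we shall not need this. Miyachi \cite{Miy} had earlier treated surface groups with a uniform lower bound on the injectivity radius. The proof in \cite{MS2} follows the constants through Mj's existence proof \cite{Mj14}, with its split geometry and ladders. That proof rests in turn on the model manifolds of the ending lamination theorem \cite{Min10,BCM}. Later work on continuity uses the same machinery (see \cite{MO}), and we know of no earlier proof which avoids it.

Our proof uses neither these results nor ending laminations, the curve complex or tameness. Beyond standard facts about thin parts, convex hulls and compact cores, its one tool is Canary's interpolation of simplicial hyperbolic surfaces.

Here is the idea for surface groups. Two surfaces which share a curve of bounded length have lifts that are close in the \emph{Euclidean} metric of the ball, with an error exponentially small in their height above the basepoint. A chain of such surfaces leads from the basepoint to the boundary of the convex core, with only linearly many members below each height. Summing the errors, we find that each boundary component of the convex hull is close to a surface of bounded geometry. Both components therefore have small crosscuts, and a pair of crosscuts traps an arc of the limit set. A second summation passes from the boundary surface subgroups to all of $\G$.

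Several ingredients have precedents. Lemma~\ref{hull} is a counterpart of Mj's uniform graph quasi-convexity \cite[Proposition 4.23]{Mj14}, and the idea of controlling the convex hulls of subsurface groups comes from there. Brock and Bromberg \cite[\S7]{BB} count the short curves of an interpolation along a path; see also \cite{BS}. Summing exponentially small errors goes back to Floyd \cite{Fl}, and reduction to boundary subgroups appears in Klarreich \cite{Kl}. Crosscuts are a classical tool of conformal mapping. What appears to be new is the approximation in Proposition~\ref{approx}, which makes crosscuts available here.

As a complement we give a quick proof of the counterexample in \cite{MS2}.

\begin{introthm}[{\cite[Theorem B]{MS2}}]\label{B}
Every Fuchsian group $\G$ uniformizing a closed surface has an algebraically convergent sequence of quasi-Fuchsian representations whose $CT$-maps fail to converge to that of the limit at each point of a countably infinite subset of $\Lambda_\G$.
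\end{introthm}

The examples and the outside results used for Theorem~\ref{B} are those of \cite{MS2}. We do not reprove the exact description of the points of non-convergence given in \cite[Theorem C]{MS2} and \cite{MO}.

Section~\ref{sec:back} collects background, and Section~\ref{sec:crit} gives a convergence criterion. Section~\ref{sec:strong} proves Theorem~\ref{A}, first for surface groups and then in general. Section~\ref{sec:alg} proves Theorem~\ref{B}.

\section{Background}\label{sec:back}

\subsection{Conventions}
Kleinian groups are finitely generated and torsion free. Those which are geometrically finite and have no parabolics are \emph{convex cocompact}. We write $M_n=\HH/G_n$. The letter $C$ denotes a constant which may change from line to line. It may depend on the sequence $(\rho_n)$, but not on $n$ or on the surfaces, curves and cosets under discussion.

We use the ball model, with centre $O$, hyperbolic metric $d$, Euclidean distance $|p-q|$ and Euclidean diameter $\diam$. Convexity is meant in the hyperbolic sense. Enclosing a convex set $X$ in a half-space gives
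\begin{equation}\label{vis}
\diam X\le 4e^{-d(O,X)}.
\end{equation}
If a list of numbers $r_i\ge0$ has at most $C(r+1)$ terms in $[0,r]$ for every $r\geq 0$, then grouping the terms in unit intervals gives
\begin{equation}\label{sum}
\sum_{r_i>R}e^{-r_i}\le C(R+1)e^{-R}\qquad(R\geq 0).
\end{equation}

\subsection{Algebraic and strong convergence}
Discrete faithful representations $\rho_n$ converge \emph{algebraically} to $\rho_\infty$ if $\rho_n(\gamma)\to\rho_\infty(\gamma)$ for each $\gamma\in\G$. They converge \emph{strongly} if moreover $G_n\to G_\infty$ as closed subsets of $PSL_2(\mathbb C)$. The following property is called UEP in \cite{MS1}.

\begin{lemma}\label{proper}
If $\rho_n\to\rho_\infty$ strongly, then for each $R$ only finitely many $\gamma\in\G$ satisfy $d(O,\rho_n(\gamma)O)\le R$ for some $n$.
\end{lemma}

\begin{proof}
Otherwise there are distinct $\gamma_k$ and $n_k\to\infty$ such that $\rho_{n_k}(\gamma_k)$ converges, necessarily to some $\rho_\infty(\gamma)$. The elements $\rho_{n_k}(\gamma^{-1}\gamma_k)$ are eventually non-trivial and tend to the identity. Their powers go to infinity in smaller and smaller steps, in a left-invariant Riemannian metric on $PSL_2(\mathbb C)$. So $G_\infty$ has elements at every distance from the identity, which contradicts discreteness.
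\end{proof}

\subsection{Convex hulls}
Let $G$ be non-elementary and convex cocompact, with limit set $\Lambda\neq S^2$, and let $\CC\subset\HH$ be the convex hull of $\Lambda$. If $\CC$ lies in a plane, $\partial\CC$ means its double. We use two standard facts due to Thurston. First, $\partial\CC/G$ with its path metric is a closed hyperbolic surface, homeomorphic to $(S^2\setminus\Lambda)/G$ \cite{EM}. Second, finitely generated subgroups of $G$ are convex cocompact \cite[Proposition 7.1]{Mor}.

In the Klein model $\CC\cup\Lambda$ is a compact Euclidean convex set, so $\partial\CC\cup\Lambda$ is a topological sphere.

\begin{lemma}\label{sep}
If a compact subset $Y$ of this sphere separates $u,v\in\Lambda$, then the geodesic $[u,v]$ meets the convex hull of $Y$.
\end{lemma}

\begin{proof}
If not, some open half-space in the Klein model contains $u$ and $v$ and misses $Y$. But the part of the boundary of a compact convex body lying in an open half-space is connected. The same holds for a doubled planar convex set.
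\end{proof}

\subsection{Lipschitz surfaces}\label{sec:surf}
Let $S$ be a closed orientable surface of genus $g\ge2$. Let $\rho$ be a quasi-Fuchsian representation of $\pi_1S$, with quotient $M\cong S\times\mathbb R$. A \emph{cone metric} is a hyperbolic metric with finitely many cone points, all of angle at least $2\pi$. A \emph{Lipschitz surface} is a $\rho$-equivariant map $F\colon\widetilde S\to\HH$ which is $1$-Lipschitz for the lift of some cone metric on $S$. We also write $F$ for the induced map $S\to M$. We may \emph{reparametrize} $F$ by a homeomorphism of $S$ isotopic to the identity. The two boundary components $\partial^\pm$ of the convex hull are parametrized by Lipschitz surfaces.

\begin{theorem}[{Canary \cite[\S\S5--6]{Can}; see \cite[Theorem 4.6]{Br03}}]\label{canary}
Given two essential simple closed curves on $S$, there is a homotopy of Lipschitz surfaces $F_t$, $0\le t\le1$, such that $F_0$ maps a simple representative of the first curve to its closed geodesic in $M$, preserving length, and $F_1$ does the same for the second.
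\end{theorem}

The homotopy is made by straightening triangulations and changing one diagonal at a time.

A cone metric has area at most $2\pi|\chi|$, and an embedded disc of radius $r$ has area at least $\pi r^2$. So we can fix $L$ with the following property: in any cone metric on a closed orientable surface of genus at most $2g$, every point lies on an essential simple closed curve of length less than $L$.

Call a closed curve in $M$ \emph{short} if every path going once round it lifts to a path of diameter less than $L$ in $\HH$. Curves of length less than $L$ are short, and shortness persists under small uniform perturbations. A curve on a surface mapped to $M$ is short if its image is.

\section{Cannon-Thurston Maps and a Convergence Criterion}\label{sec:crit}

Assume the hypotheses of Theorem~\ref{A}, and fix a finite symmetric generating set of $\G$. The group $\G$ is word hyperbolic, and $\overline\G=\G\cup\partial\G$ is identified with $\G O\cup\Lambda_\G$. Write $(x|y)$ for the Gromov product based at $1$. The orbit map
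\[
f_n(x)=\rho_n(x)O
\]
is a quasi-isometric embedding. It therefore extends to an embedding $f_n$ of $\overline\G$ in the closed ball, whose restriction to $\partial\G$ is the $CT$-map. ($CT$-maps are unique, since they are determined on attracting fixed points.)

Say that $X\subset\G$ is \emph{controlled} if for every $\eta>0$ there is $N$ such that
\[
|f_n(x)-f_n(y)|\le\eta\quad\text{for all $n$ and all $x,y\in X$ with $(x|y)\ge N$.}
\]
For $X=\G$ this is a form of the condition UEPP of \cite{MS1}.

\begin{lemma}\label{crit}
\leavevmode
\begin{enumerate}
\item[(a)] If $\G$ is controlled, then the conclusion of Theorem~\ref{A} holds.
\item[(b)] Let $H<\G$ be non-elementary and quasi-convex. If the $f_n$ are equicontinuous on $\partial H$, then every bounded neighbourhood of a coset $\gamma H$ is controlled.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $f_n$ are equicontinuous on the compact space $\overline\G$ and converge on the dense subset $\G$. Hence they converge uniformly to a continuous extension of the orbit map of $\rho_\infty$. Its restriction to $\partial\G$ is a $CT$-map.

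(b) Take three distinct fixed points $u_1,u_2,u_3$ of non-trivial elements of $H$. The points $f_n(u_i)$ have distinct limits. So for $x\in H$ the point $f_n(x)$ is within $C$ of each side of the ideal triangle with vertices $f_n(xu_i)$. If $x$ is a long word, Lemma~\ref{proper} puts $f_n(x)$ near the sphere, uniformly in $n$. It is then Euclidean close to an endpoint of each side, hence to at least two of the vertices. In the same way, $x$ is close in $\overline\G$ to at least two of the points $xu_i$. Some index $i$ serves for both statements, and equicontinuity on $\partial H$ now shows that $H$ is controlled.

Translating by $\gamma$, or moving points a bounded distance, changes Gromov products by a bounded amount. The maps $\rho_n(\gamma)$ are uniformly Lipschitz on the closed ball. By Lemma~\ref{proper}, long words a bounded distance apart have Euclidean close images. So control passes to $\gamma H$ and to its bounded neighbourhoods.
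\end{proof}

\section{Strong Convergence}\label{sec:strong}

\subsection{Surface groups}
In this subsection $\G=\pi_1S$. We use only hypotheses which are inherited by surface subgroups.

\begin{theorem}\label{surface}
Let $\rho_n$ be quasi-Fuchsian representations of $\G$ which satisfy the conclusion of Lemma~\ref{proper} and converge algebraically to a discrete faithful representation without parabolics. Then their $CT$-maps $f_n\colon\partial\G\to S^2$ are equicontinuous.
\end{theorem}

We write $M=M_n$, and $o\in M$ for the image of $O$.

\subsubsection{Height}
Fix a Margulis constant, so that the Margulis tubes of $M$ are disjoint. Call a point \emph{thin} if it lies on an essential loop of length less than $\epsilon$, and \emph{thick} otherwise. Here $\epsilon=\epsilon(L)$ is so small that every point within distance $L+2$ of the thin part lies in a Margulis tube \cite{BM}.

The \emph{thick length} of a path is the length of its thick part. The \emph{height} $h(p)$ is the infimum of the thick lengths of paths from $o$ to $p$. We also regard $h$ as an invariant function on $\HH$. It is $1$-Lipschitz, and $h(p)\le d(O,p)$.

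\begin{lemma}\label{height}
\leavevmode
\begin{enumerate}
\item[(a)] For $a\in\G\setminus\{1\}$, the set $V_a=\{p\in\HH:d(p,\rho_n(a)p)\le3L\}$ is convex and, if non-empty, contains the axis of $\rho_n(a)$. The height varies by at most $C$ on $V_a$.
\item[(b)] For each $R$, the diameter of $\{h\le R\}\subset M$ is bounded independently of $n$.
\item[(c)] Given a path of thick length at most $r$, at most $C(r+1)$ classes of essential simple closed curves on $S$ have short representatives in $M$ which come within distance $1$ of the path.
\item[(d)] Let a closed orientable surface of genus at most $2g$ be mapped to $M$. Suppose that every height in an interval $J$ is attained on some short simple closed curve of the surface which is essential in $M$. Then $J$ has length at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A loxodromic of complex length $l+i\theta$ moves points at distance $r$ from its axis by an amount $\Delta$, where
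\[
\sinh^2(\Delta/2)=\sinh^2(l/2)\cosh^2r+\sin^2(\theta/2)\sinh^2r.
\]
So $V_a$, if non-empty, is a round neighbourhood of the axis. Moving a distance $s$ towards the axis multiplies $\sinh(\Delta/2)$ by at most $2e^{-s}$. Hence the perpendicular from a point of $V_a$ to the axis is thin apart from an initial segment of length at most $C$. The axis projects to a closed geodesic of length at most $3L$.

For (b) and (c), note that a path of thick length at most $1$ is of one of two kinds. Either it is entirely thick and has length at most $1$, or it stays within distance $1$ of the thin part and so lies in one Margulis tube.

(b) By Lemma~\ref{proper}, the cores of the Margulis tubes meeting a ball $B(o,r)$ represent finitely many conjugacy classes of $\G$, independent of $n$. As the limit has no parabolics, their lengths are bounded below. These tubes therefore have bounded diameter. Thus a path of thick length at most $1$ which starts in $B(o,r)$ stays in $B(o,r')$, with $r'$ independent of $n$. Apply this at most $R+2$ times.

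(c) It suffices to treat a path of thick length at most $1$. If it is of the second kind, the curves all lie in the same tube as the path. Simple curves are primitive in $\G$, so there is at most one class. If it is of the first kind, let $p$ be a lift of its initial point. Each class contains an element moving $p$ by at most $L+4$. The orbit of $p$ is $\epsilon$-separated, so by volume there are at most $C$ such elements.

(d) The height varies by less than $L$ on a short curve. By (a), it varies by at most $C$ on the union of two homotopic essential short curves. So curves chosen at heights spaced more than $C+2L$ apart are disjoint and pairwise non-homotopic. The surface carries at most $6g-3$ such curves.
\end{proof}

Let $h(F)$ be the least height on a Lipschitz surface $F$. By (d), all heights on $F$ are within $C$ of $h(F)$.

\subsubsection{Surfaces which share a short curve}

\begin{lemma}\label{hull}
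If an essential simple closed curve $\delta\subset S$ is short on two Lipschitz surfaces $F$ and $F'$, then
\[
\sup_{x\in\widetilde S}|F(x)-F'(x)|\le Ce^{-h(F)}.
\]
\end{lemma}

\begin{proof}
Let $U$ be the closure of a component of the complement in $\widetilde S$ of the lifts of $\delta$. Its stabilizer $H$ is free, of rank between $2$ and $2g-1$, and $\rho_n(H)$ is a Schottky group. Let $\CC$ be the convex hull of its limit set $\Lambda=f_n(\partial H)$. Then $\Sigma=\partial\CC/\rho_n(H)$ is a closed connected hyperbolic surface of genus less than $2g$. We first show that
\begin{equation}\label{far}
d(O,\CC)\ge h(F)-C.
\end{equation}

Let $Z$ be the union of $F(\widetilde S)$ and the sets $V_a$, where $a$ runs over the elements representing $\delta$. It is connected and $G_n$-invariant, and contains the axes of these elements. By Lemma~\ref{height}(a), all heights on $Z$ are within $C$ of $h(F)$.

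Each point of $\Sigma$ lies on an essential simple closed curve $m$ of length less than $L$. Suppose that $m$ is null-homotopic in $M$. Then it lifts to a Jordan curve $\widetilde m$ in the sphere $\partial\CC\cup\Lambda$. Both complementary discs meet $\Lambda$, because $m$ is essential in $\Sigma$. This divides $\partial H$ into two disjoint non-empty closed subsets of the circle $\partial\G$. A closest pair of points, one from each subset, bounds a component of $\partial\G\setminus\partial H$. These two points are therefore the ends of a lift of $\delta$. By Lemma~\ref{sep} the corresponding axis meets the convex hull of $\widetilde m$. So $\widetilde m$ lies within distance $L$ of $Z$.

Thus every point of $\Sigma$ either has height within $C$ of $h(F)$, or lies on a short simple closed curve which is essential in $M$. Since $h(\Sigma)$ is an interval, Lemma~\ref{height}(d) shows that its length is at most $C$.

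A connected $G_n$-invariant set which meets $\CC$ must meet $\partial\CC$, since it accumulates on all of $f_n(\partial\G)$ and so cannot lie in $\CC$. Applying this to $Z$, we see that all heights on $\partial\CC$ are within $C$ of $h(F)$. This gives \eqref{far} if $O\notin\CC$. If $O\in\CC$, apply the same remark to the Cayley graph drawn in $\HH$ with vertices $G_nO$ and geodesic edges. Its heights are at most $C$, so $h(F)\le C$ and \eqref{far} holds again.

Now let $x\in U$. We claim that $F(x)\in V_a$ for some $a\in H\setminus\{1\}$. Take a short essential curve through the image of $x$ in $S$, and lift it to a path from $x$ to $ax$. If this path misses $\partial U$, then $a\in H$ and we are done. Otherwise $F(x)$ is within $L$ of $F(y)$ for some $y\in\partial U$. The generator $a\in H$ of the stabilizer of the boundary line through $y$ moves $F(y)$ by less than $L$, and so moves $F(x)$ by less than $3L$. This proves the claim.

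The convex set $V_a$ meets $\CC$, and $d(O,V_a)\ge h(F)-C$ by Lemma~\ref{height}(a). Hence \eqref{vis} and \eqref{far} give $\diam(F(U)\cup\CC)\le Ce^{-h(F)}$. The same holds for $F'$, with the same $\CC$, and $|h(F)-h(F')|\le C$ by Lemma~\ref{height}(a). The sets $U$ cover $\widetilde S$, so the lemma follows.
\end{proof}

\subsubsection{Approximating the boundary of the convex hull}

\begin{prop}\label{approx}
For every $\eta>0$ there is $R$ with the following property. For every $n$ and each sign, there are a Lipschitz surface $F$ with $h(F)\le R$ and an equivariant parametrization $F^\pm$ of $\partial^\pm$ such that $\sup|F-F^\pm|\le\eta$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{canary} to a fixed curve, independent of $n$, and a curve of length less than $L$ on $\partial^\pm/G_n$. We obtain a homotopy $F_t$ such that $h(F_0)\le C$, by algebraic convergence, and such that the second curve is short on $F_1$.

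The homotopy has image in some $S\times(-T,T)\subset M$. Join $o$ to a point of each of $S\times\{T\}$ and $S\times\{-T\}$, by a path whose thick length exceeds the height of its endpoint by less than $1$. Let $\beta$ be the union of the two paths. Every $F_t(S)$ meets $\beta$, since their algebraic intersection number is $\pm1$. An initial segment of either path, ending at $p$, has thick length less than $h(p)+1$. So the points of $\beta$ of height at most $r$ lie on a subpath of thick length at most $2r+2$.

For an isotopy class $\delta$ of essential simple closed curves, let $T_\delta$ be the set of $t$ for which some simple representative of $\delta$ is short on $F_t$ and has image at distance less than $1$ from $\beta$. These sets form an open cover of $[0,1]$. By connectedness, there are \emph{distinct} classes $\delta_1,\dots,\delta_k$ and parameters $t_0=0,t_1,\dots,t_k=1$ with $t_{i-1},t_i\in T_{\delta_i}$. Put $\Phi_i=F_{t_i}$, and let $\Phi_{k+1}$ parametrize $\partial^\pm$. As the $\delta_i$ are distinct, Lemma~\ref{height}(c) gives
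\[
\#\{i:h(\Phi_i)\le r\}\le C(r+1)\qquad(r\ge0).
\]

Consecutive surfaces $\Phi_{i-1},\Phi_i$ carry homotopic short essential simple curves. Such curves are ambient isotopic \cite{Ep}. Reparametrizing $\Phi_1,\dots,\Phi_{k+1}$ in turn, we may assume that the two curves coincide for each $i$. Take $R\ge h(\Phi_0)$, and let $j$ be the last index with $h(\Phi_j)\le R$. By Lemma~\ref{hull} and \eqref{sum},
\[
\sup|\Phi_j-\Phi_{k+1}|\le C\sum_{i>j}e^{-h(\Phi_i)}\le C(R+1)e^{-R}.
\]
This is at most $\eta$ when $R$ is large, independently of $n$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{surface}}
Fix a hyperbolic metric on $S$, a closed geodesic which cuts $S$ into discs, and an element $c\in\G$ representing it. Let $\eta>0$ be small, and take $F$ and $F^\pm$ from Proposition~\ref{approx}. In the next two paragraphs, bounds may depend on $\eta$ but not on $n$.

By Lemma~\ref{height}(b), $F(S)$ lies within bounded distance of $o$. There the injectivity radius of $M$ is bounded below, by Lemma~\ref{proper} and algebraic convergence. So the cone metric of $F$ has injectivity radius bounded below and, by area, bounded diameter. Choose $x\in\widetilde S$ with $d(O,F(x))$ bounded. The elements moving $x$ by at most three times this diameter generate $\G$. By Lemma~\ref{proper} there are only finitely many possibilities for this generating set. Hence $c$ has bounded word length in it, and the distance from $x$ to $cx$ is bounded.

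Let $A\subset\widetilde S$ be the union of the $\langle c\rangle$-translates of $[x,cx]$. Then $F(A)$ lies in a bounded neighbourhood of the axis of $\rho_n(c)$. This neighbourhood is convex and lies within bounded distance of $\rho_n(\langle c\rangle)O$. By Lemma~\ref{proper} and \eqref{vis}, for all cosets $\gamma\langle c\rangle$ outside a finite set independent of $n$,
\[
\diam F(\gamma A)\le\eta,\qquad\text{and so}\qquad\diam F^\pm(\gamma A)\le3\eta.
\]

Thus all but finitely many lifts $\ell$ of our closed geodesic have the following property for every $n$. The images under $f_n$ of the ends of $\ell$ are joined by an arc through $\partial^+$ and by an arc through $\partial^-$, each of Euclidean diameter at most $3\eta$. The union of these crosscuts is a Jordan curve $Y$ in the sphere $\partial^+\cup f_n(\partial\G)\cup\partial^-$. It separates the images of the two open arcs into which $\ell$ divides $\partial\G$. Since $Y$ is small and touches $S^2$, it lies in a closed half-space $Q$, taken with its ideal boundary, with $\diam Q\le C\eta$. Here $C$ is an absolute constant. The complement of $Q$ is convex, so by Lemma~\ref{sep} \emph{one of the two arcs has its image in $Q$}.

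Now fix $\xi\in\partial\G$. Choose a non-trivial element of $\G$ whose fixed points $u,v$ differ from $\xi$. The distances $|f_n(u)-f_n(v)|$ are bounded below, so for small $\eta$ no such $Q$ contains both $f_n(u)$ and $f_n(v)$. A geodesic ray to $\xi$ crosses infinitely many lifts $\ell$, and these cut off arbitrarily small open arcs around $\xi$. Choose one of these lifts which has the property above and whose arc $I$ has closure disjoint from $\{u,v\}$. The image of the other arc cannot lie in $Q$. Hence $\diam f_n(I)\le C\eta$ for every $n$. \qed

\subsection{Proof of Theorem~\ref{A}}
We return to the hypotheses of Theorem~\ref{A}. Since $G_\infty$ is geometrically infinite, $\G$ is neither elementary nor cocompact.

\subsubsection{Boundary subgroups}
Let $K$ be a compact core of $M_\infty$ \cite{Sc}. Its boundary is incompressible by the loop theorem, and contains no tori. Let $H_1,\dots,H_q<\G$ be the fundamental groups of the boundary components. They are convex cocompact, hence quasi-convex in $\G$, and each $\rho_n(H_j)$ is quasi-Fuchsian. From now on a \emph{coset} means a left coset of some $H_j$. By Theorem~\ref{surface} and Lemma~\ref{crit}(b), every bounded neighbourhood of a coset is controlled.

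For a coset $P$, let $\CC_n(P)$ be the convex hull of $f_n(\partial P)$. Then $f_n(P)$ lies within $C$ of $\CC_n(P)$, because $O$ is within $C$ of the axis of a fixed non-trivial element of each $H_j$.

\begin{lemma}\label{finite}
For each $R$, only finitely many cosets $P$ satisfy $d(O,\CC_n(P))\le R$ for some $n$.
\end{lemma}

\begin{proof}
Fix $H=H_j$. Enlarge $R$ so that $d(O,\rho_n(s)O)\le R$ for all $n$ and all generators $s$. Let $\mathcal F$ be the set of cosets $P=\gamma H$ such that $\partial\CC_n(P)$ comes within $R$ of $O$ for some $n$. Every point of $\partial\CC_n(P)$ is moved at most $C$ by some non-trivial $a\in\gamma H\gamma^{-1}$. For $P\in\mathcal F$, Lemma~\ref{proper} allows us to take $a$ from a fixed finite set. The fixed points of $a$ lie in $\partial P$, so by quasi-convexity $P$ passes within bounded distance of $1$. Thus $\mathcal F$ is finite.

It remains to consider $X_n=\{P\in\G/H:O\in\CC_n(P)\}$. Each $X_n$ is finite, because $\rho_n(H)$ acts cocompactly on $\CC_n(H)$. Make $\G/H$ into a connected locally finite graph by joining $P$ to $sP$ for each generator $s$. If $P\in X_n$ and $sP\notin X_n$, then the segment from $O$ to $\rho_n(s)^{-1}O$ meets $\partial\CC_n(P)$, so $P\in\mathcal F$. Therefore $X_n\setminus\mathcal F$ is a union of finite components of the complement of $\mathcal F$. There are only finitely many such components, and they do not depend on $n$.
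\end{proof}

Let $\|\cdot\|$ be word length in $\G$ after all elements of the $H_j$ have been added to the generating set.

\begin{lemma}\label{linear}
For all large $n$, every coset $P$ and every $x\in P$,
\[
\|x\|\le C\bigl(d(O,\CC_n(P))+1\bigr).
\]
\end{lemma}

\begin{proof}
By strong convergence, for large $n$ there are embeddings $K\to M_n$ whose lifts $\widetilde K\to\HH$ are $\rho_n$-equivariant and converge to the inclusion on compact sets; see the proof of \cite[Proposition 3.3]{CM}. Let $\widetilde K_n$ be the image of the lift. It is at Hausdorff distance at most $C$ from $f_n(\G)$. Its boundary planes correspond to the cosets, and the plane of $P$ lies within $C$ of $f_n(P)$. Since $\widetilde K_n$ is connected and each plane separates $\HH$, each component of $\HH\setminus\widetilde K_n$ is bounded by a single plane.

Give each $z\in\HH$ a label $\tau(z)\in\G$ as follows. If $z\in\widetilde K_n$, choose $\tau(z)$ with $d(z,f_n(\tau(z)))\le C$. Otherwise choose it in the coset whose plane bounds the component containing $z$. If $d(z,z')\le1$, then $\|\tau(z)^{-1}\tau(z')\|\le C$. This is clear when $[z,z']$ misses $\widetilde K_n$; otherwise apply Lemma~\ref{proper} at the first and last points of $[z,z']$ in $\widetilde K_n$. Since $O$ is within $C$ of $\widetilde K_n$, it follows that
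\[
\|\tau(z)\|\le C(d(O,z)+1).
\]

Let $z$ be the point of $\CC_n(P)$ nearest to $O$, and join it by a geodesic to a point of the plane of $P$. This geodesic stays within $C$ of $\CC_n(P)$. Let $w$ be its first point in $\widetilde K_n$. As above, $\|\tau(z)^{-1}\tau(w)\|\le C$. By Lemma~\ref{finite}, the coset $\tau(w)^{-1}P$ belongs to a fixed finite set, so $\|\tau(w)^{-1}x\|\le C$. Add the three estimates.
\end{proof}

\subsubsection{Conclusion}
Discard finitely many $n$, so that Lemma~\ref{linear} always applies. By Lemma~\ref{crit}(a), it suffices to show that $\G$ is controlled.

Let $\lambda=[x,y]$ be a geodesic in the Cayley graph of $\G$, and let $\pi$ be a nearest point projection to its vertices. Call a subsegment of $\lambda$ \emph{peripheral} if it lies within distance $D$ of a coset. We fix $D$, depending only on $\G$ and the $H_j$, so that $[\pi(u),\pi(v)]$ is peripheral whenever $\|u^{-1}v\|\le1$. This is possible because, by hyperbolicity, $[\pi(u),\pi(v)]$ either has bounded length or lies in a bounded neighbourhood of $[u,v]$, and the cosets are uniformly quasi-convex.

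Cut $\lambda$ at vertices $x=x_0,x_1,\dots,x_m=y$ into as few peripheral segments as possible. Then
\begin{equation}\label{few}
|i-j|\le\|x_i^{-1}x_j\|.
\end{equation}
Indeed, projecting a word of $\|\cdot\|$-length $k$ from $x_i$ to $x_j$ covers $[x_i,x_j]$ by $k$ peripheral segments. These can be trimmed to a subdivision, so $|i-j|\le k$ by minimality.

Let $P_i$ be a coset whose $D$-neighbourhood contains $[x_{i-1},x_i]$, and put $r_i=d(O,\CC_n(P_i))$. Both $f_n(x_{i-1})$ and $f_n(x_i)$ lie in the $C$-neighbourhood of $\CC_n(P_i)$, which is convex. By \eqref{vis},
\[
|f_n(x_{i-1})-f_n(x_i)|\le Ce^{-r_i}.
\]
Lemma~\ref{linear} gives $\|x_i\|\le C(r_i+1)$. So by \eqref{few}, at most $C(r+1)$ indices have $r_i\le r$.

Let $\eta>0$. By \eqref{sum} there is $R$, independent of $n$ and $\lambda$, such that the steps with $r_i>R$ contribute at most $\eta/2$ to $|f_n(x)-f_n(y)|$. There are at most $C(R+1)$ other steps. By Lemma~\ref{finite} their cosets belong to a fixed finite set, and the $D$-neighbourhood of each of these cosets is controlled. Since $(x_{i-1}|x_i)\ge(x|y)$, these steps also contribute at most $\eta/2$ once $(x|y)$ is large enough, independently of $n$. Hence $\G$ is controlled, and Theorem~\ref{A} is proved. \qed

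\section{Algebraic Limits and Non-convergence}\label{sec:alg}

\subsection{Brock's examples}
Let $\G=\pi_1S$, and let a simple closed curve $\sigma$ divide $S$ into essential subsurfaces $W$ and $W'$. Let $\alpha$ be a mapping class which is pseudo-Anosov on $W$ and the identity on $W'$. Write $Q(X,X')$ for the quasi-Fuchsian representation with conformal boundary $(X,X')$. We quote three results.

\begin{enumerate}
\item The sequence $Q(\alpha^nX,X)$ converges algebraically, up to conjugacy. In the limit $\sigma$ is parabolic, and $\pi_1W$ is a singly degenerate punctured surface group with a positive lower bound on the lengths of closed geodesics. Its ending lamination is the attracting lamination of $\alpha|_W$ \cite[Theorem 5.4]{Br01}.
\item Such a punctured surface group has a $CT$-map. It identifies two distinct points exactly when they are the ends of a leaf of the lifted ending lamination, or ideal points of one complementary region \cite[Theorems 0.1 and 0.2]{Bow}.
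\item The limit representation of $\G$ has a $CT$-map \cite{Mj17}.
\end{enumerate}
On $\partial\pi_1W$ the map in (3) factors through the map in (2), since the two agree on attracting fixed points.

\subsection{Proof of Theorem~\ref{B}}
Choose the basepoint on $\sigma$. Then $\alpha$ is an automorphism of $\G$ fixing $\pi_1W'$ pointwise, and it acts on $\partial\G$. Lift the attracting lamination of $\alpha|_W$, and consider the leaves bounding the complementary region which contains the base lift of $\sigma$, on the side of $W$. They form a bi-infinite sequence, which $\alpha$ shifts. The Dehn twist about $\sigma$ shifts it by a non-zero amount. After replacing $\alpha$ by the product of a positive power of $\alpha$ and a power of this twist, we may assume that $\alpha$ fixes the ends $\xi,\xi'$ of one of these leaves. These are the points considered in \cite{MS2}.

Let $\rho_n\to\rho_\infty$ represent $Q(\alpha^nX,X)$. Then $\rho_n'=\rho_n\circ\alpha^n$ represents $Q(X,\alpha^{-n}X)$. By (1), applied to $\alpha^{-1}$ with the two ends exchanged, $\rho_n'$ converges up to conjugacy. Since $\rho'_n=\rho_n$ on the non-elementary group $\pi_1W'$, the conjugating elements converge. So $\rho_n'$ itself converges, say to $\rho'_\infty$. The $CT$-maps satisfy $f_n'=f_n\circ\alpha^n$, and hence
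\[
f_n'(\xi)=f_n(\xi),\qquad f_n'(\xi')=f_n(\xi')\qquad(n<\infty).
\]

The ending laminations of $\pi_1W$ in the two limits are the attracting and repelling laminations of $\alpha|_W$. The leaf from $\xi$ to $\xi'$ belongs to the first and crosses the second. By (2), exactly one of $f_\infty$ and $f'_\infty$ identifies $\xi$ with $\xi'$. So these two maps differ at one of the two points, say $\xi$. The sequence $f_n(\xi)=f'_n(\xi)$ cannot converge to both $f_\infty(\xi)$ and $f'_\infty(\xi)$. For one of $(\rho_n)$ and $(\rho'_n)$, convergence therefore fails at $\xi$. By equivariance it fails on the whole countably infinite orbit $\G\xi$. \qed

\end{document}
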